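# A short proof of cohomological finite generation for finite supergroup schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Drupieski's theorem that the cohomology of a finite supergroup scheme over a field is finitely generated. The proof uses no functor cohomology. It does not assume the Friedlander–Suslin theorem, which it recovers as a special case. The required cohomology classes are first constructed on a semidirect product, using a bar resolution. The Steinberg module then carries them to the group itself.

## 1. Introduction

**Theorem A** (Drupieski [D2]). *Let $k$ be a field and let $G$ be a finite supergroup scheme over $k$, or equivalently a finite-dimensional cocommutative Hopf superalgebra. Then $H^*(G,k)$ is a finitely generated $k$-superalgebra. For every finite-dimensional $G$-supermodule $M$, the $H^*(G,k)$-module $H^*(G,M)$ is finitely generated.*

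### Previous proofs

The case of finite groups is due to Golod, Venkov and Evens [Ev], and that of restricted Lie algebras to Friedlander and Parshall [FP]. Friedlander and Suslin [FS] proved the theorem for ordinary finite group schemes. They introduced strict polynomial functors and computed Ext groups between Frobenius twists to obtain universal cohomology classes for $GL_n$.

Drupieski [D1] reduced Theorem A to the existence of two families of universal classes for $GL(m|n)$. He constructed these in [D2] by computing Ext groups of strict polynomial superfunctors, and determined their restrictions to the Frobenius kernel by further calculations.

Touzé gave other constructions of universal classes for $GL_n$ [T1, T2]; see also [TvdK, vdK]. Drupieski and Kujawa [DK] revisited the super calculations using Troesch complexes. These approaches also use functor cohomology. Constructions avoiding it are known in small rank, for example for $GL_2$ [D3]. I know of no earlier general proof that avoids it, even in the purely even case.

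### What is new

The contribution of this paper is the proof. Let $N$ be the Frobenius kernel of $GL(m|n)$, and let $G\supset N$ be a finite subgroup with even part $G_{\rm ev}$. The main difficulty is to extend enough cohomology classes from $N$ to $G$. We use three observations.

1. A polynomial ring acts on an explicit $G_{\rm ev}$-equivariant resolution of the trivial $N$-module. Invariant polynomials therefore give classes on $N\rtimes G_{\rm ev}$ (Proposition 5).
2. **Every class on $N$ that extends to $N\rtimes G_{\rm ev}$ also extends to $G$** (Proposition 6). This is the key step. It follows in a few lines from the existence of the Steinberg module.
3. Invariant differential forms on the purely odd space $G/G_{\rm ev}$ supply the remaining classes (Proposition 4).

The first two replace the classes $\boldsymbol e_r$ of [D2], and the third replaces the classes $\boldsymbol c_r$. An induction along the Frobenius map finishes the proof.

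### Sources of the ideas

The resolution in Proposition 5 is a form of the cohomology-operator construction for complete intersections [Gu, Ei, AB]. Hopf-algebraic and equivariant versions appear in [NP, Ne, A+].

The plan of constructing classes after Frobenius pullback and then descending them was suggested by Petrov's work [P]. He combines a decomposition of the Frobenius pullback of the de Rham complex, due to Bhatt and Vologodsky, with a Frobenius splitting of the classifying stack of a reductive group. The Steinberg module plays a related role in the classical proof that Frobenius twisting is injective on cohomology [J, II.10].

The complex in Proposition 4 is a geometric form of the relative Koszul complex used in [BKN]. Induction with a variable coefficient ring goes back to Evens [Ev].

## 2. Preliminaries

Cohomology commutes with field extension, and both assertions of Theorem A descend from $\bar k$ to $k$. **We assume from now on that $k$ is algebraically closed.** In characteristic $2$, a cocommutative Hopf superalgebra is an ordinary cocommutative Hopf algebra. In that case we forget the grading and regard everything as purely even.

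Write $k[G]$ for the coordinate algebra of $G$ and $kG$ for its dual. A *$G$-module* is a $kG$-supermodule, and $H^*(G,M)=\operatorname{Ext}^*_{kG}(k,M)$ includes classes of both parities. Let
$$H^+(G)\subset H^*(G,k)$$
be the subalgebra of classes of even degree and even parity. It is commutative, and its cup and Yoneda actions on $H^*(G,M)$ agree. A module is *finite* over a ring if it is finitely generated.

Throughout, $R$ denotes a finitely generated commutative $k$-algebra, regarded as purely even. A *finite $(R,G)$-module* is a $G$-module on which $R$ acts by even $G$-endomorphisms and which is finite over $R$.

**Definition.** A finite supergroup scheme $G$ is *good* if there is a finitely generated graded subalgebra $B\subset H^+(G)$ such that $H^*(G,M)$ is finite over $B\otimes R$ for every $R$ and every finite $(R,G)$-module $M$.

**Theorem B.** *Every finite supergroup scheme over $k$ is good.*

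Theorem A follows by taking $R=k$. Indeed, $H^*(G,k)$ and $H^*(G,M)$ are then both finite over the finitely generated algebra $B$.

### Quoted results

We use standard homological algebra, the Poincaré–Birkhoff–Witt description of Frobenius kernels recalled in §4, and the following four classical theorems.

**Evens** [Ev]. If $\pi$ is a finite group and $M$ is an $R\pi$-module finite over $R$, then $H^*(\pi,k)$ is finitely generated and $H^*(\pi,M)$ is finite over $H^*(\pi,R)=H^*(\pi,k)\otimes R$. Thus finite groups are good.

**Steinberg** [J, II.3.18 and II.10.2]. In characteristic $p>0$, the group $GL_m\times GL_n$ has a finite-dimensional module $\mathrm{St}$ whose restriction to the first Frobenius kernel is simple and projective.

For $GL_m$ this is the simple module of highest weight $(p-1)(m-1,\dots,1,0)$, and for the product one takes the outer tensor product. The statement for $GL_m$ follows from that for $SL_m$, since the quotient of their Frobenius kernels is the linearly reductive group $\mu_p$.

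**Kostant** [Ko, Theorem 3.3]. In characteristic $0$, a cocommutative Hopf superalgebra over $k$ is a smash product $U(\mathfrak a)\#k\pi$, where $\mathfrak a$ is its Lie superalgebra of primitive elements and $\pi$ is its group of group-like elements.

**Nichols–Zoeller** [NZ]. A finite-dimensional Hopf algebra is free over every Hopf subalgebra. Consequently $kG$ is projective over $kG'$ for every closed subgroup $G'\subset G$. In the super case, apply the theorem to the ordinary Hopf algebras $kG'\#k(\mathbb Z/2)\subset kG\#k(\mathbb Z/2)$; the latter contains $kG$ as a $kG'$-summand.

### Three standard lemmas

**Lemma 1.** *Let a Noetherian bigraded commutative ring $A$ act on a first-quadrant spectral sequence from the page $E_r$ on, and compatibly on its filtered abutment. If $E_r$ is finite over $A$, so is the abutment.*

*Proof.* The module $E_\infty$ is a subquotient of $E_r$, so it is finite. The filtration of the abutment is finite in each degree, so lifts of bihomogeneous generators of $E_\infty$ generate the abutment. ∎

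**Lemma 2.** *Let an ordinary finite group scheme $\Gamma$ act linearly on a finite-dimensional vector space $V$. Then $\operatorname{Sym}(V)$ is finite over a subalgebra generated by finitely many homogeneous invariants of even degree.*

*Proof.* We have $\Gamma=\Gamma^\circ\rtimes\Gamma(k)$. In characteristic $0$, the group $\Gamma^\circ$ is trivial and we put $q=1$. In characteristic $p$, let $q$ be a power of $p$ such that $a^q=0$ for all $a$ in the augmentation ideal of $k[\Gamma^\circ]$. Then $\Gamma^\circ$ fixes $v^q$ for every $v\in V$. Hence $v$ is a root of the monic polynomial
$$\prod_{g\in\Gamma(k)}\bigl(x^{2q}-(gv)^{2q}\bigr),$$
whose coefficients are homogeneous invariants of even degree. Take these coefficients as $v$ runs through a basis. ∎

**Lemma 3.** *A closed subgroup $G'$ of a good supergroup scheme $G$ is good.*

*Proof.* If $M$ is a finite $(R,G')$-module, then $M'=\operatorname{Hom}_{kG'}(kG,M)$ is a finite $(R,G)$-module. Since $kG$ is projective over $kG'$, Shapiro's lemma gives an isomorphism $H^*(G,M')\cong H^*(G',M)$ of $H^+(G)\otimes R$-modules. So the restriction of $B$ to $G'$ has the required property. ∎

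## 3. The odd directions

In this section $G$ is a finite supergroup scheme with a closed, purely even subgroup $G_{\rm ev}$ satisfying the following condition.

> $(*)$ There is a closed subsuperscheme $Y\subset G$ containing the identity such that $k[Y]$ is an exterior algebra on odd generators $\xi_1,\dots,\xi_s$, and multiplication $Y\times G_{\rm ev}\to G$ is an isomorphism of superschemes.

We will verify $(*)$ directly whenever we use it.

**Proposition 4.** *Assume $(*)$. Let $B\subset H^+(G)$ be a finitely generated graded subalgebra. Suppose that $H^*(G_{\rm ev},M)$ is finite over $B\otimes R$, acting through restriction, for every $R$ and every finite $(R,G_{\rm ev})$-module $M$. Then $G$ is good.*

*Proof.* If $s=0$ there is nothing to prove, so assume $s>0$. In particular $\operatorname{char}k\ne2$.

*Step 1: a resolution of $k$.* Condition $(*)$ identifies $Y$ with $G/G_{\rm ev}$. Hence $G$ acts on $Y$ and on its de Rham algebra
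$$\Omega=k[Y]\otimes k[d\xi_1,\dots,d\xi_s].$$
Our convention is that $d$ preserves parity, and that forms of degrees $i,j$ satisfy $\alpha\beta=(-1)^{ij+|\alpha||\beta|}\beta\alpha$. Thus the $d\xi_i$ have odd parity and commute with each other.

The inclusion $k\to\Omega$ is a quasi-isomorphism in every characteristic. For $s=1$ this follows from $d(\xi(d\xi)^j)=(d\xi)^{j+1}$, and the general case follows by the Künneth formula.

*Step 2: its terms are induced.* Put $\mathfrak m=(\xi_1,\dots,\xi_s)$, and let
$$e:\Omega\longrightarrow\Sigma:=\Omega/\mathfrak m\Omega=k[d\xi_1,\dots,d\xi_s]$$
be evaluation at the identity coset. It is a $G_{\rm ev}$-equivariant map of graded algebras.

By $(*)$, the right adjoint of restriction to $G_{\rm ev}$ is the exact functor
$$\operatorname{ind}V=(k[G]\otimes V)^{G_{\rm ev}}\cong k[Y]\otimes V.$$
For a $G$-module $M$, the map $\Omega^i\otimes M\to\operatorname{ind}(\Sigma^i\otimes M)$ adjoint to $e\otimes1$ sends $\omega$ to the function $g\mapsto(e\otimes1)(g^{-1}\omega)$. This is a map of free $k[Y]$-modules, and it is the identity modulo the nilpotent ideal $\mathfrak m$. It is therefore an isomorphism. By Shapiro's lemma, restriction followed by $e\otimes 1$ gives
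$$H^*(G,\Omega^i\otimes M)\cong H^*(G_{\rm ev},\Sigma^i\otimes M).\tag{1}$$

*Step 3: invariant forms are closed.* By (1), $e$ identifies the algebras $\Omega^G$ and $\Sigma^{G_{\rm ev}}$. In particular every invariant $i$-form has parity $i$. Since $d$ preserves parity and invariance but raises degree by one, every invariant form is closed.

By Lemma 2, $\Sigma$ is finite over a finitely generated graded subalgebra $T\subset\Sigma^{G_{\rm ev}}$ concentrated in even degrees. Regard $T$ as an algebra of closed invariant forms. Each $t\in T$ has a hypercohomology class $[t]\in\mathbb H^*(G,\Omega)=H^*(G,k)$, and $[t]\in H^+(G)$.

*Step 4: finiteness.* Let $M$ be a finite $(R,G)$-module. By Step 1 and (1), the hypercohomology spectral sequence of $\Omega\otimes M$ is
$$E_1^{i,j}=H^j(G_{\rm ev},\Sigma^i\otimes M)\ \Longrightarrow\ H^{i+j}(G,M).$$
The algebra $T\otimes R$ acts on $\Omega\otimes M$ by $G$-equivariant chain maps. So $B\otimes T\otimes R$ acts on the spectral sequence. On the abutment, $t\in T$ acts by cup product with $[t]$, because $k\to\Omega$ is a map of differential graded algebras.

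Now $\Sigma\otimes M$ is a finite $(T\otimes R,G_{\rm ev})$-module. By hypothesis, $E_1$ is finite over $B\otimes T\otimes R$. By Lemma 1, so is $H^*(G,M)$. The subalgebra generated by $B$ and the classes $[t]$ therefore shows that $G$ is good. ∎

**Proof of Theorem B in characteristic zero.** By Kostant's theorem, $kG=U(\mathfrak a)\#k\pi$. Since $kG$ is finite-dimensional, $\pi$ is finite and $\mathfrak a$ is purely odd, hence abelian. So $G=Y\rtimes\pi$, where $k[Y]$ is an exterior algebra on odd generators, and $(*)$ holds. For a finite $(R,\pi)$-module $M$, the module $H^*(\pi,M)=M^\pi$ is finite over $R$. Apply Proposition 4 with $B=k$. ∎

## 4. Classes on a semidirect product

From now on $\operatorname{char}k=p>0$. Put
$$\mathbb G=GL(m|n),\qquad \mathbb G_{\rm ev}=GL_m\times GL_n,$$
with $n=0$ if $p=2$. Raising matrix entries to the $p$-th power kills the odd entries and defines the Frobenius homomorphism $F:\mathbb G\to\mathbb G_{\rm ev}$. Let
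$$N=\ker F,\qquad N_{\rm ev}=N\cap\mathbb G_{\rm ev}.$$

Let $\mathfrak g=\mathfrak{gl}(m|n)$, and let $U\supset U_0$ be the enveloping algebras of $\mathfrak g$ and $\mathfrak g_{\bar0}$. Let $L\subset U_0$ be the span of the elements $x^p-x^{[p]}$ for $x\in\mathfrak g_{\bar0}$, where $x^{[p]}$ is the matrix $p$-th power. We use the following standard structure theory [BMPZ, Ch. 3; J, I.7 and I.9; D1, §4.4].

- The space $L$ is finite-dimensional and central in $U$. A basis $z_1,\dots,z_l$ generates a polynomial subalgebra $Z$.
- The algebra $U$ is free over $U_0$, and $U_0$ is free over $Z$.
- We have $kN=U/LU$ and $kN_{\rm ev}=U_0/LU_0$.

Conjugation by $\mathbb G_{\rm ev}$ preserves $L$ and respects these identifications. Put
$$S=\operatorname{Sym}(L^*)=k[t_1,\dots,t_l],$$
where the $t_i$ are dual to the $z_i$.

**Proposition 5.** *There is an algebra homomorphism $\chi:S\to H^+(N)$, sending $S^j$ into degree $2j$, with the following properties.*

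*(a) For every finite $(R,N_{\rm ev})$-module $M$, the module $H^*(N_{\rm ev},M)$ is finite over $S\otimes R$, where $S$ acts through $\chi$ and restriction.*

*(b) If $\Gamma\subset\mathbb G_{\rm ev}$ is a finite subgroup scheme and $f\in S^j$ is $\Gamma$-invariant, then $\chi(f)$ is the restriction of a class in $H^+(N\rtimes\Gamma)$.*

*Proof.* We construct a $\mathbb G_{\rm ev}$-equivariant free $kN$-resolution of $k$ on which $S$ acts by chain maps. All signs in this proof come from homological degree, and all differentials and operators preserve parity.

*Step 1: a bar resolution.* Let $\Lambda$ be the exterior algebra on a copy of $L$ in homological degree $1$, with basis $y_1,\dots,y_l$ corresponding to $z_1,\dots,z_l$. Since the $z_i$ are central and lie in the augmentation ideal, the Koszul complex
$$K=\Lambda\otimes U,\qquad dy_i=z_i,$$
is an augmented differential graded algebra. Let
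$$P=\bigoplus_{j\ge0}K\otimes(K[1])^{\otimes j}$$
be the total complex of its bar resolution of $k$, where $[1]$ raises homological degree by one.

This is a left differential graded $K$-module, and the augmentation $P\to k$ is a quasi-isomorphism. Its terms are free over $U$. Thus $P$ is a free resolution of $k$ over each of $U$, $U_0$ and $Z$. By naturality, $\mathbb G_{\rm ev}$ acts on $P$ compatibly with its action on $K$. Left multiplication by $y_i$ is $U$-linear and satisfies
$$d\circ y_i+y_i\circ d=z_i.$$

Put $C=P/LP$. Its terms are free over $kN$ and over $kN_{\rm ev}$. On $C$ the operators $y_i$ anticommute with $d$.

The subcomplex $\Lambda\otimes Z\subset K\subset P$ is the Koszul resolution of $k$ over $Z$. Its inclusion in $P$ is a map of free $Z$-resolutions lifting the identity of $k$, so it is a homotopy equivalence over $Z$. Reducing modulo $L$ gives a quasi-isomorphism
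$$(\Lambda,0)\longrightarrow(C,d)\tag{2}$$
that commutes with the $y_i$.

*Step 2: the resolution over $kN$.* Let $D=\bigoplus_j(S^j)^*$, with $(S^j)^*$ in homological degree $2j$. The algebra $S$ acts on $D$ by $(f\delta)(g)=\delta(fg)$. Define
$$X=D\otimes C,\qquad \partial=1\otimes d+\sum_i t_i\otimes y_i.$$
The $t_i$ commute, while the $y_i$ square to zero and anticommute with each other and with $d$. Hence $\partial^2=0$. So $X$ is a complex of free $kN$-modules on which $S$ acts by chain maps.

The map (2) induces a chain map
$$\Bigl(D\otimes\Lambda,\ \sum_i t_i\otimes y_i\Bigr)\longrightarrow X.$$
Filter both sides by degree in $D$. The filtration is finite in each total degree, and the map on each graded piece is a direct sum of copies of (2). So this map is a quasi-isomorphism.

Its source is a tensor product of $l$ copies of the complex with basis $\delta_j,\delta_jy$ for $j\ge0$, whose only nonzero differentials are $\delta_j\mapsto\delta_{j-1}y$ for $j\ge1$. That complex has homology $k\delta_0$. Hence the augmentation $\epsilon:X\to k$ is a free resolution over $kN$, and also over $kN_{\rm ev}$.

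For $f\in S^j$, define $\chi(f)$ to be the class of the cocycle $\epsilon\circ f:X_{2j}\to k$. The Yoneda product is composition of chain maps, so $\chi$ is an algebra homomorphism.

*Step 3: proof of (a).* The cohomology $H^*(N_{\rm ev},M)$ is computed by the complex
$$\operatorname{Hom}_{kN_{\rm ev}}(X,M)=S\otimes\operatorname{Hom}_{U_0}(P,M),$$
with differential induced by $\partial$. Multiplication by $f\in S$ on this complex is precomposition with $f$, so it induces multiplication by $\chi(f)|_{N_{\rm ev}}$.

Filtering by the ideals $S^{\ge j}$ gives a spectral sequence of $S\otimes R$-modules with
$$E_1=S\otimes\operatorname{Ext}^*_{U_0}(k,M).$$
The second factor is the cohomology of the ordinary Lie algebra $\mathfrak g_{\bar0}$. It is computed by the Chevalley–Eilenberg complex $\operatorname{Hom}_k(\bigwedge^*\mathfrak g_{\bar0},M)$, so it is finite over $R$. Lemma 1 proves (a).

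*Step 4: proof of (b).* The tensor $\sum_i t_i\otimes y_i\in L^*\otimes L$ is $\mathbb G_{\rm ev}$-invariant. So the diagonal action on $D\otimes C$ makes $X\to k$ a resolution by $N\rtimes\Gamma$-modules. If $f\in S^j$ is $\Gamma$-invariant, both arrows in
$$k\xleftarrow{\ \epsilon\ }X\xrightarrow{\ \epsilon\circ f\ }k[2j]$$
are maps of complexes of $N\rtimes\Gamma$-modules, and the left arrow is a quasi-isomorphism. This diagram defines an even class in $H^{2j}(N\rtimes\Gamma,k)$ whose restriction to $N$ is $\chi(f)$. ∎

## 5. Descent by the Steinberg module

Let $Q\subset\mathbb G_{\rm ev}$ be a finite subgroup scheme, and put
$$G=F^{-1}(Q),\qquad G_{\rm ev}=G\cap\mathbb G_{\rm ev}.$$
Frobenius on $\mathbb G_{\rm ev}$ is finite and faithfully flat. So we have an exact sequence of ordinary finite group schemes
$$1\longrightarrow N_{\rm ev}\longrightarrow G_{\rm ev}\xrightarrow{\ F\ }Q\longrightarrow1.\tag{3}$$

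Let $Y\subset N$ consist of the matrices whose two diagonal blocks are identity matrices. Its coordinate algebra is an exterior algebra on $2mn$ odd generators. The factorization
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}1&bd^{-1}\\ca^{-1}&1\end{pmatrix}\begin{pmatrix}a&0\\0&d\end{pmatrix}$$
shows that multiplication gives isomorphisms $Y\times\mathbb G_{\rm ev}\cong\mathbb G$ and $Y\times G_{\rm ev}\cong G$. Thus $G$ is finite and satisfies $(*)$.

**Proposition 6.** *For every $c\in H^*(N\rtimes G_{\rm ev},k)$ there is a class $c'\in H^*(G,k)$ with $c'|_N=c|_N$. If $c$ is homogeneous, $c'$ can be chosen with the same degree and parity.*

*Proof.* Put $\widetilde G=N\rtimes G_{\rm ev}$, and consider the two homomorphisms
$$\mu:\widetilde G\to G,\quad(x,h)\mapsto xh,\qquad\qquad \rho:\widetilde G\to G_{\rm ev},\quad(x,h)\mapsto h.$$
As a map of superschemes, $\mu$ has the section $G\cong Y\times G_{\rm ev}\subset\widetilde G$. Hence $\mu$ identifies $G$ with $\widetilde G/J$, where
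$$J=\ker\mu=\{(h^{-1},h):h\in N_{\rm ev}\}.$$
The projection $\rho$ maps $J$ isomorphically onto $N_{\rm ev}$, and it is trivial on $N$.

Let $\widetilde G$ act on $E=\operatorname{End}_k(\mathrm{St})$ through $\rho$, and let $\eta:k\to E$ be the inclusion of the scalars. Since $\mathrm{St}$ is simple and projective over $N_{\rm ev}$,
$$H^*(J,E)=\operatorname{Ext}^*_{N_{\rm ev}}(\mathrm{St},\mathrm{St})=k\cdot\mathrm{id},$$
concentrated in degree zero. The Lyndon–Hochschild–Serre spectral sequence for $J\subset\widetilde G$ with coefficients in $E$ [CE, XVI.6] therefore has only one nonzero row. Its edge map
$$H^*(G,k)\xrightarrow{\ \mu^*\ }H^*(\widetilde G,k)\xrightarrow{\ \eta_*\ }H^*(\widetilde G,E)$$
is an isomorphism preserving degree and parity.

Define $c'$ by $\eta_*\mu^*c'=\eta_*c$. Since $\mu|_N$ is the inclusion $N\subset G$, restriction to $N$ gives
$$\eta_*(c'|_N)=\eta_*(c|_N)\quad\text{in }H^*(N,E).$$
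But $N$ acts trivially on $E$, so $\eta$ is a split injection of $N$-modules. Hence $c'|_N=c|_N$. ∎

## 6. The induction

**Proposition 7.** *If a finite subgroup scheme $Q\subset\mathbb G_{\rm ev}$ is good, then $G=F^{-1}(Q)$ is good.*

*Proof.* Let $B_Q\subset H^+(Q)$ be a subalgebra showing that $Q$ is good. By Lemma 2, there are homogeneous $G_{\rm ev}$-invariants $f_1,\dots,f_a\in S$ such that $S$ is finite over $k[f_1,\dots,f_a]$. By Propositions 5(b) and 6, there are homogeneous classes
$$c_i\in H^+(G)\quad\text{with}\quad c_i|_N=\chi(f_i).$$
Let $B\subset H^+(G)$ be generated by $F^*B_Q$ and the $c_i$. We verify the hypothesis of Proposition 4.

Let $M$ be a finite $(R,G_{\rm ev})$-module. The Lyndon–Hochschild–Serre spectral sequence of (3) is
$$E_2^{i,j}=H^i\bigl(Q,H^j(N_{\rm ev},M)\bigr)\ \Longrightarrow\ H^{i+j}(G_{\rm ev},M).$$
Let $R'=R[x_1,\dots,x_a]$ be a polynomial ring. By the usual multiplicative structure, $B_Q\otimes R'$ acts on this spectral sequence as follows.

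- The ring $R$ acts through $M$.
- The algebra $B_Q$ acts on $E_2$ by cup product, and on the abutment through inflation.
- The variable $x_i$ acts on the coefficients $H^*(N_{\rm ev},M)$ by $c_i|_{N_{\rm ev}}$, and on the abutment by $c_i|_{G_{\rm ev}}$.

The classes $c_i|_{N_{\rm ev}}$ are $Q$-invariant because they are restricted from $G_{\rm ev}$. By Proposition 5(a) and the choice of the $f_i$, the module $H^*(N_{\rm ev},M)$ is finite over $R'$. It is therefore a finite $(R',Q)$-module.

Since $Q$ is good, $E_2$ is finite over $B_Q\otimes R'$. By Lemma 1, so is $H^*(G_{\rm ev},M)$. The action on the latter factors through $B\otimes R$. Proposition 4 now shows that $G$ is good. ∎

**Proof of Theorem B in characteristic $p$.** Let $G$ be any finite supergroup scheme. Its regular representation embeds it as a closed subgroup of some $\mathbb G=GL(m|n)$, with $n=0$ if $p=2$. Put $Q_0=G$. For $i\ge1$, let $Q_i\subset\mathbb G_{\rm ev}$ be the scheme-theoretic image of $G$ under $F^i$. Then
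$$Q_i\subset F^{-1}(Q_{i+1})\qquad(i\ge0).$$

The coordinate algebra $k[Q_i]$ is a subalgebra of $k[G]$ consisting of $p^i$-th powers. Choose $r\ge1$ so that $a^{p^r}=0$ for every nilpotent $a\in k[G]$. Then $k[Q_r]$ is reduced. Hence $Q_r$ is a finite constant group, and it is good by Evens' theorem.

If $Q_{i+1}$ is good, then $F^{-1}(Q_{i+1})$ is good by Proposition 7, and $Q_i$ is good by Lemma 3. By descending induction, $Q_0=G$ is good. ∎

This proves Theorem B in every characteristic, and hence Theorem A over every field.
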